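\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\LL{\mathbb L}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\ft{\mathfrak t}
\newcommand\vir{\mathrm{vir}}
\newcommand\Ohat{\widehat\cO^{\,\vir}_M}
\newcommand\ch{\operatorname{ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Hom{\operatorname{Hom}}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}

\title{Rescaled Chern roots and refined Vafa-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas proved that the $K$-theoretic invariant of a $\C^*$-scheme with a symmetric obstruction theory and compact fixed locus is a symmetric rational function of $t^{1/2}$, whose value at $t=1$ is the numerical invariant. Refined Vafa-Witten theory rests on this result.

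We deduce it from one change of variables, which multiplies every Chern root by $t^{1/2}-t^{-1/2}$. Afterwards the integrand is already symmetric and regular at $t=1$, so there are no poles to cancel and Serre duality is not needed. The same device bounds the poles at the other roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Refinement.}
The Vafa-Witten moduli spaces $M$ of a complex projective surface are usually noncompact. They carry an action of $T=\C^*$ with compact fixed locus, and Tanaka and Thomas \cite{TT} use it to define numerical invariants. Following Nekrasov and Okounkov \cite{NO}, Thomas \cite{Th} refines these to
\begin{equation}\label{def}
\chi_t\big(M,\Ohat\big)\ :=\ \chi_t\left(M^T,\ \frac{\cO^{\vir}_{M^T}\otimes K_{\vir}^{1/2}}{\Lambda^\bullet(N^{\vir})^\vee}\right).
\end{equation}
The notation is explained in Section \ref{main}. The basic theorem of \cite{Th}, the first in its Introduction, says that this really is a refinement.

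\begin{thm*}[Thomas]
Suppose $T$ acts on a quasi-projective scheme $M$, that $M^T$ is compact, and that $M$ has an equivariant symmetric perfect obstruction theory. Then the invariant \eqref{def}
\begin{enumerate}
\item is a rational function of $t^{1/2}$ whose poles, apart from $0$ and $\infty$, lie at roots of unity $t\ne1$,
\item is unchanged by $t^{1/2}\leftrightarrow t^{-1/2}$,
\item takes the value $\int_{[M^T]^{\vir}}1/e(N^{\vir})$ at $t^{1/2}=1$, and
\item is deformation invariant.
\end{enumerate}
\end{thm*}

The difficulty is that the Riemann-Roch integrand for \eqref{def} is in general neither symmetric nor regular at $t=1$. Thomas shows that the integral is both, by three separate arguments. An expansion in $\log t$ gives (3). A second expansion, comparing the order of each pole in $1-t$ with the cohomological degree of its coefficient, gives (1). Virtual Serre duality gives (2). See \cite[Propositions 2.22 and 2.27]{Th}, where (4) is stated without a separate argument.\medskip

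\noindent\textbf{Results.}
We change the integrand instead. Put
$$
z\ :=\ t^{1/2}-t^{-1/2},\qquad [w]_t\ :=\ \big(t^{w/2}-t^{-w/2}\big)/z.
$$
The numerical invariant is computed from the equivariant Chern roots $w+x$ of $N^{\vir}$. Proposition \ref{key} says that the refined invariant is computed by replacing each of them with
$$
[w]_t\cosh\frac{zx}2\ +\ \big(t^{w/2}+t^{-w/2}\big)\frac{\sinh(zx/2)}z
$$
and inserting a rescaled $\widehat A$-class of $M^T$. This power series in $x$ has symmetric Laurent polynomials as coefficients, has constant term $[w]_t$, and equals $w+x$ at $t=1$. These three facts are (2), (1) and (3) respectively. The proof, in Section \ref{rescale}, uses only the non-equivariant virtual Riemann-Roch theorem. We also write out a proof of (4).

Section \ref{VW} is not needed for the Theorem. There we bound the order of every pole at a root of unity, which explains the denominators found in \cite[Section 4.1]{Th}, and we shorten one of the calculations made there. We do not revisit the results of \cite{Th} on semistable sheaves, K3 surfaces or degeneracy loci.\medskip

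\noindent\textbf{Earlier work.}
The rescaling is a symmetric version of Hirzebruch's normalisation of the $\chi_y$-genus \cite{Hi}, which multiplies Chern roots by $1+y$. What we add is that it can be applied to the moving and fixed directions together, at no cost when the virtual dimension is zero. The dimension count behind this is also the one behind Thomas' proof, and quantum integers already occur in his second expansion.

Our starting point \eqref{Ahat} is the virtual form of the Atiyah-Hirzebruch fixed point formula for the $\widehat A$-genus \cite{AH}; the twist by $K_{\vir}^{1/2}$ in \cite{NO} is designed to produce it. For $(-1)$-shifted cotangent bundles the Theorem amounts to results of Fantechi and G\"ottsche on the virtual $\chi_y$-genus \cite[Section 4]{FG}. Limits like (3) are taken at isolated fixed points in \cite{CKM}. Arbesfeld's criterion for the absence of poles \cite[Proposition 3.2]{Ar} applies at $t=1$ only when $M$ is compact. I know of no proof of the general statement other than that of \cite{Th}; later work such as \cite{Liu} quotes it from there.

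\section{$K$-theoretic invariants of fixed loci}\label{main}

\subsection{Virtual Riemann-Roch}
We work over $\C$. As in \cite{Th}, the obstruction theory $E^\bullet\to\LL_M$ is a complex $E^{-1}\to E^0$ of equivariant vector bundles, and $\ft$ is the representation of $T$ of weight one. Fix a connected component $F$ of the projective scheme $M^T$, and decompose the virtual tangent bundle by weight:
$$
(E^\bullet)^\vee\big|_F\ =\ \sum_{w\in\Z}V_w\,\ft^w,\qquad V_w\in K^0(F),\quad r_w:=\rk V_w.
$$
The terms with $w\neq0$ make up $N^{\vir}$. The weight zero part of $E^\bullet|_F$ is a perfect obstruction theory for $F$ \cite[Proposition 1]{GP}. It defines a virtual cycle $[F]^{\vir}$ of dimension $r_0$ and a virtual structure sheaf $\cO_F^{\vir}$. The virtual Riemann-Roch theorem \cite[Corollary 3.4]{FG} states that
\begin{equation}\label{RR}
\chi\big(F,\cO_F^{\vir}\otimes W\big)\ =\ \int_{[F]^{\vir}}\ch(W)\Td(V_0)\qquad\text{for all }W\in K^0(F).
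\end{equation}

Since $T$ acts trivially on $F$, we may identify $\ft$ with a variable $t$ and extend scalars to $\Q(t^{1/2})$. Then $\chi_t$ is the linear extension of $\chi$. We extend $\ch$ linearly too, so \eqref{RR} continues to hold. For a bundle $V$ and $w\neq0$, the class $\Lambda^\bullet(V^*\ft^{-w})=\sum_i(-t^{-w})^i\Lambda^iV^*$ is the nonzero scalar $(1-t^{-w})^{\rk V}$ plus a nilpotent. It is therefore invertible, which gives meaning to $1/\Lambda^\bullet(N^{\vir})^\vee$.

\subsection{Square root}
Symmetry of the obstruction theory means that $(E^\bullet)^\vee\cong E^\bullet[-1]\otimes\ft$. So if $P$ is the part of $E^\bullet|_F$ with weights $\ge0$, then $E^\bullet|_F=P-P^\vee\ft^{-1}$ in $K$-theory. Taking ranks and determinants gives
\begin{equation}\label{sym}
\sum_wr_w\ =\ 0,\qquad K_{\vir}|_F\ :=\ \det E^\bullet|_F\ =\ \big(\det P\otimes\ft^{\frac12\rk P}\big)^{\otimes2}.
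\end{equation}
The expression in brackets is Thomas' canonical choice of $K_{\vir}^{1/2}$. We write $Z_F(t)$ for the resulting contribution of $F$ to \eqref{def}.

We make no further use of symmetry. So the proof applies to any equivariant perfect obstruction theory of virtual dimension zero and any square root of $K_{\vir}|_{M^T}$, which is the wider setting of \cite[Assumption 2.18]{Th}.

\subsection{Rescaling}\label{rescale}
Let $A$ be a commutative $\Q$-algebra and let $f\in A[\![x]\!]$ have invertible constant term. For a bundle $V$ with Chern roots $x_i$ set $f(V):=\prod_if(x_i)$, and extend to $K^0(F)$ by $f(V-V'):=f(V)/f(V')$. This is a polynomial in Chern classes \emph{with coefficients in $A$}, and its formation commutes with ring homomorphisms $A\to A'$. Two rules are immediate from the definition:
\begin{itemize}
\item replacing $f(x)$ by $f(ax)$ multiplies the degree $k$ part of $f(V)$ by $a^k$;
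\item replacing $f$ by $cf$, for a unit $c\in A$, multiplies $f(V)$ by $c^{\rk V}$.
\end{itemize}
We apply this to the series
\begin{align*}
Q_0(x)\ &:=\ \frac{\sinh(zx/2)}{zx/2}\,,\\
Q_w(x)\ &:=\ [w]_t\cosh\frac{zx}2+\big(t^{w/2}+t^{-w/2}\big)\frac{\sinh(zx/2)}z\qquad(w\neq0).
\end{align*}

\begin{prop}\label{key}
The contribution of $F$ to the refined invariant is
\begin{equation}\label{formula}
Z_F(t)\ =\ \int_{[F]^{\vir}}\ \prod_{w\in\Z}\frac1{Q_w(V_w)}\,.
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{RR} to $W=K_{\vir}^{1/2}/\Lambda^\bullet(N^{\vir})^\vee$. A Chern root $x$ of $V_w$ contributes $t^{-w/2}e^{-x/2}$ to $\ch(K_{\vir}^{1/2})$. It also contributes $x/(1-e^{-x})$ to the Todd class if $w=0$, and $1/(1-t^{-w}e^{-x})$ through $N^{\vir}$ if $w\neq0$. Therefore
\begin{equation}\label{Ahat}
Z_F(t)\ =\ \int_{[F]^{\vir}}\prod_w\frac1{s_w(V_w)}\,,
\end{equation}
where
$$
s_0(x):=\frac{e^{x/2}-e^{-x/2}}x\,,\qquad s_w(x):=t^{w/2}e^{x/2}-t^{-w/2}e^{-x/2}\quad(w\ne0).
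$$
Now $Q_0(x)=s_0(zx)$, and $Q_w(x)=s_w(zx)/z$ for $w\neq0$. Substituting $zx$ for $x$ multiplies the integral by $z^{r_0}$, since $[F]^{\vir}$ has dimension $r_0$. Dividing $s_w$ by $z$ multiplies it by $z^{r_w}$. By \eqref{sym} the total factor is $z^{\sum_wr_w}=1$.
\end{proof}

\begin{proof}[Proof of \emph{(1), (2)} and \emph{(3)}]
Let $R\subset\Q(t^{1/2})$ be the ring generated by the Laurent polynomials invariant under $t^{1/2}\leftrightarrow t^{-1/2}$ and by the $1/[w]_t$ with $w\neq0$. The zeros of $[w]_t$ are roots of unity $t\neq1$, so every element of $R$ has properties (1) and (2).

The series $\cosh(zx/2)$ and $\sinh(zx/2)/z$ have coefficients in $\Q[z^2]$, and $z^2=t-2+t^{-1}$ lies in $R$. So every $Q_w$ lies in $R[\![x]\!]$, and its constant term, $1$ or $[w]_t$, is a unit of $R$. By \eqref{formula} we conclude that $Z_F(t)\in R$.

Finally, evaluation at $t^{1/2}=1$ is a homomorphism $R\to\Q$. It sends $Q_0$ to $1$ and every other $Q_w$ to $w+x$. So it sends the integrand of \eqref{formula} to $1/e(N^{\vir})$, with the equivariant parameter set to $1$. The integral of $1/e(N^{\vir})$ does not depend on that parameter, because this class is homogeneous of degree $-\rk N^{\vir}=r_0$. Summing over $F$ finishes the proof.
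\end{proof}

\subsection{Deformations}
Formula \eqref{formula} expresses the invariant through virtual Chern numbers, so (4) follows from conservation of number. Here are the details.

A \emph{deformation} is a $T$-invariant morphism $\cM\to B$ from a quasi-projective $T$-scheme to a connected base, with $\cM^T$ proper over $B$, together with an equivariant relative perfect obstruction theory $\cE^\bullet\to\LL_{\cM/B}$ which is symmetric on each fibre $\cM_b$. The claim is that $\chi_t(\cM_b,\widehat\cO^{\,\vir}_{\cM_b})$ does not depend on the closed point $b$.

\begin{proof}[Proof of \emph{(4)}]
Joining two points by a chain of curves and normalising, we may assume $B$ is a smooth connected curve. Let $\cF$ be a connected component of $\cM^T$, with ideal sheaf $I$, and consider
$$
\cE^\bullet|_\cF\ \longrightarrow\ \LL_{\cM/B}|_\cF\ \longrightarrow\ \LL_{\cF/B}.
$$
The cone of the first arrow lies in degrees $\le-2$. The cone of the second is $\LL_{\cF/\cM}$, which lies in degrees $\le-1$ and has $h^{-1}=I/I^2$. This sheaf has no weight zero part, being generated over $\cO_\cF$ by functions of nonzero weight. So the weight zero part of the composition is a relative perfect obstruction theory for $\cF\to B$, just as in \cite[Proposition 1]{GP}.

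Fixed loci commute with base change. Thus $\cF_b$ is a union of components of $\cM_b^T$, and the obstruction theory above restricts to theirs. Virtual cycles of relative obstruction theories commute with Gysin pullback along $\iota_b\colon\{b\}\hookrightarrow B$ \cite[Proposition 7.2]{BF}, so $[\cF_b]^{\vir}=\iota_b^![\cF]^{\vir}$.

The integrand of \eqref{formula} on $\cF_b$ is the restriction of the class $\gamma$ on $\cF$ formed in the same way from $\cE^\bullet$. So $\cF_b$ contributes $\deg\iota_b^!\alpha$, where $\alpha\in A_1(\cF)\otimes R$ is the 1-dimensional part of $\gamma\cap[\cF]^{\vir}$. Since $\cF\to B$ is proper, this degree is independent of $b$ \cite[Section 10.2]{Fu}. Now sum over $\cF$.
\end{proof}

\section{Refined Vafa-Witten invariants}\label{VW}

\subsection{Other roots of unity}
The absence of a pole at $t=1$ is the case $n=1$ of a general bound. Let
$$
v_n\ :=\ \sum_{w\in n\Z}r_w
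$$
be the virtual dimension, along $F$, of the locus fixed by the $n$th roots of unity in $T$. That these loci govern the poles at roots of unity is familiar from rigidity theorems \cite{BT}.

\begin{prop}\label{poles}
If $\zeta$ is a primitive $n$th root of unity, then $(t-\zeta)^{v_n}Z_F(t)$ is regular at $t=\zeta$.
\end{prop}

\begin{proof}
Let $A\subset\C(t^{1/2})$ be the local ring at either square root of $\zeta$. It has uniformiser $\pi=t-\zeta$. For $w\neq0$, the constant term $t^{w/2}-t^{-w/2}$ of $s_w$ has a simple zero if $n\,|\,w$, and is a unit of $A$ otherwise. In \eqref{Ahat}, replace $s_w(x)$ by $s_w(\pi x)/\pi$ when $w$ is a nonzero multiple of $n$, and by $s_w(\pi x)$ for all other $w$. The new series are units of $A[\![x]\!]$, so the new integral lies in $A$. By the two rules of Section \ref{rescale} it equals $\pi^{v_n}Z_F(t)$.
\end{proof}

For example, take the rank 2 Vafa-Witten moduli space of a surface $S$, for a charge where semistability implies stability. On a component $F$ of the monopole branch the sheaves are $E=E_0\oplus E_1\ft^{-1}$ with $\rk E_i=1$. The virtual tangent space is
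$$
R\Hom(E,E\otimes K_S\ft)_0-R\Hom(E,E)_0;
$$
see \cite{TT} or \cite[Section 1.1]{La}. Its weights lie in $\{-1,0,1,2\}$, so the only denominators in \eqref{formula} are powers of $[2]_t$. Set $\beta:=c_1(E_0)-c_1(E_1)$. By Serre duality and Riemann-Roch on $S$,
\begin{align*}
v_2\ &=\ \chi(E_0,E_1\otimes K_S)+\chi(E_1,E_0\otimes K_S)-\chi(E_0,E_0)-\chi(E_1,E_1)+\chi(\cO_S)\\
&=\ \chi(\cO_S)-\chi(E_0-E_1,E_0-E_1)\ =\ \chi(\cO_S)+\beta^2.
\end{align*}
Hence $[2]_t^{\chi(\cO_S)+\beta^2}Z_F(t)$ is a Laurent polynomial in $t^{1/2}$, for every $c_2$. In \cite[Section 4.1]{Th} we have $\beta=K_S$, and the exponent is the plurigenus $P_2=h^0(K_S^2)$. This accounts for the common denominator $[2]_t^{P_2}$ of the contributions computed there for $c_2\le2$.

\subsection{A calculation for $K_S>0$}
As a check on \eqref{formula} we recompute the vertical contribution for $c_2=2$ from \cite[Section 4.1]{Th}. By \cite[Section 8.7]{TT}, this component is $F=S$ with its usual fundamental class, and
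$$
V_0=T_S,\quad V_1=-\Omega_S,\quad V_2=\cO_S^{\oplus P_2}-\Omega_S\otimes K_S,\quad V_{-1}=-V_2^\vee.
$$
Write $u:=[2]_t$. Since $Q_{-1}(-x)=-Q_1(x)$, formula \eqref{formula} reads
$$
Z_F(t)\ =\ (-u)^{-P_2}\int_S\frac{Q_1(\Omega_S)\,Q_2(\Omega_S\otimes K_S)}{Q_0(T_S)\,Q_1(\Omega_S\otimes K_S)}\,.
$$
Modulo $x^3$ we have
$$
\log Q_0=\frac{u^2-4}{24}x^2,\qquad\log Q_1=\frac u2x-\frac{x^2}2,\qquad\log\frac{Q_2}u=\frac{u^2-2}{2u}x-\frac{x^2}{2u^2}\,.
$$
Let $\kappa=c_1(K_S)$ and $e=c_2(S)$. The first two power sums of the Chern roots are $\kappa,\ \kappa^2-2e$ for $\Omega_S$, and $3\kappa,\ 5\kappa^2-2e$ for $\Omega_S\otimes K_S$. So the integrand is
$$
u^2\exp\left(\frac{u^2-6}{2u}\,\kappa+2\kappa^2-\frac{5\kappa^2-2e}{2u^2}-\frac{(u^2-4)(\kappa^2-2e)}{24}\right),
$$
which gives
$$
Z_F(t)\ =\ \frac{(u^4+8u^2+24)\,K_S^2+(u^4-4u^2+12)\,c_2(S)}{12\,(-u)^{P_2}}\,.
$$
As $u^2=t+2+t^{-1}$, the two coefficients are $t^2+12t+46+12t^{-1}+t^{-2}$ and $t^2+10+t^{-2}$. These are the ones Thomas finds.

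\end{document}
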